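\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{{\mathcal B}}
\newcommand\Z{{\mathbb Z}}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\lab{\overline{\lambda}}
\newcommand\kab{\overline{\kappa}}
\newcommand\mub{\overline{\mu}}
\newcommand\xb{\overline{x}}
\newcommand\yb{\overline{y}}
\newcommand\zb{\overline{z}}
\newcommand\pb{\overline{p}}
\newcommand\Ab{\overline{A}}
\newcommand\taut{\tilde{\tau}}
\newcommand\bl[1]{\langle #1\rangle}

\begin{document}

\title{Tropical $R$ and gauge fixing of tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba, Okado, Takagi and Yamada proved that the $D^{(1)}_n$ tropical $R$
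is equivalent to a system of $4(n+1)$ bilinear equations.
We give a short proof. A monomial change of variables sets all the
incoming tau functions to $1$, and the system then reduces to the
recursions that define $R$. The same argument gives the unique
solvability of the system and the reductions to $A^{(2)}_{2n-1}$ and
$C^{(1)}_n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $x=(x_i)$ and $y=(y_i)$ be arrays of variables indexed by $\Z/n\Z$.
The $A^{(1)}_{n-1}$ tropical $R$ \cite{HHIKTT,Y} sends them to
\[
x'_i=y_i\frac{P_i}{P_{i-1}},\qquad y'_i=x_i\frac{P_{i-1}}{P_i},\qquad
P_i=\sum_{k=1}^{n}\prod_{j=k}^n x_{i+j}\prod_{j=1}^k y_{i+j}.
\]
Its bilinear form is the Hirota--Miwa equation \cite{H,M}
\begin{equation}\label{eq:HM}
\la_i\tau^2_{i-1}\tau^4_i-\ka_i\tau^2_i\tau^4_{i-1}
=\alpha\tau^1_i\tau^3_{i-1},
\end{equation}
where $\la_ix_i=\tau^2_i\tau^3_{i-1}/(\tau^2_{i-1}\tau^3_i)$ and
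$\ka_iy_i=\tau^1_i\tau^2_{i-1}/(\tau^1_{i-1}\tau^2_i)$;
see \cite[Section 4.3]{IKT}.
A quick way to see the connection is to put
$u_i=\tau^2_i\tau^4_i/(\tau^1_i\tau^3_i)$. Then \eqref{eq:HM} becomes
\[
u_i/x_i-u_{i-1}/y_i=\alpha,
\]
which is \eqref{eq:HM} again, with $\tau^1=\tau^2=\tau^3=1$ and
$(\la,\ka)=(x^{-1},y^{-1})$. Going once around the cycle shows that $u_i$
is proportional to $P_i$.

The tropical $R$ for $D^{(1)}_n$ was constructed by Kuniba, Okado, Takagi
and Yamada \cite{KOTY1} as an intertwiner of geometric crystals \cite{BK}.
In \cite[Theorem 4.4]{KOTY2} they bilinearized it by four coupled families
of equations of the shape \eqref{eq:HM}. Their proof first establishes
unique solvability by means of a determinant, two null vector identities
and compatibility checks. It then lifts three involutions to the tau
functions, and evaluates on tau functions each of the rational functions
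from which $R$ is built. Tropical $R$ maps of further types appear in
\cite{KNO}, and Yang--Baxter maps are derived from the discrete BKP
equation in \cite{KNW}, but we know of no other proof of the $D^{(1)}_n$
theorem.

In this paper we show that the argument above works for $D^{(1)}_n$.
The point is to let the coefficients $\la,\ka$ vary, so that they absorb
all five incoming arrays of tau functions. In this gauge six of the
equations are redundant. The others amount to the definitions of the
functions $V_i,V_i^{\sigma_*},U_i$ that make up $R$, and the
parameterization of the outgoing variables is the formula for $R$.
Existence, uniqueness and bilinearization are thus read off together,
uniformly for $n\ge3$.

The gauge freedom of Hirota's equation, and its use for changing
coefficients, are classical; see \cite{SS} and \cite[Section 2]{Z}.
From \cite{KOTY2} we take the definitions, the use of the symmetries
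$\sigma_1,\sigma_n$, and the idea of obtaining $V_0$ from two telescoping
sums. The second of the four formulas \eqref{eq:inv} is Lemma A.1 there.
No result of these papers is assumed. The construction of particular
solutions from the DKP and BKP hierarchies in \cite{KOTY2} is a separate
matter, which we do not treat.

Section \ref{sec:R} recalls $R$. Section \ref{sec:BLE} introduces the
bilinear equations and fixes the gauge. The main theorem is proved in
Section \ref{sec:main}, and the reductions in Section \ref{sec:red}.

\section{Tropical $R$ for $D^{(1)}_n$}\label{sec:R}

Fix $n\ge3$. Let $\B$ be the set of arrays
$x=(x_1,\ldots,x_n,\xb_{n-1},\ldots,\xb_1)$ of nonzero complex numbers.
The level $\ell(x)$ is the product of all the entries.
Arrays are always multiplied and divided entrywise.
We use the involutions
\begin{align*}
\sigma_1&:\ x_1\leftrightarrow\xb_1,\\
\sigma_n&:\ (x_{n-1},x_n,\xb_{n-1})\mapsto(x_{n-1}x_n,\,1/x_n,\,\xb_{n-1}x_n),\\
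\sigma_*&:\ x_i\leftrightarrow\yb_i,\quad \xb_i\leftrightarrow y_i\quad(i<n),
\qquad x_n\leftrightarrow y_n.
\end{align*}
The first two act on $\B$, and diagonally on $\B\times\B$. The third acts
on pairs $(x,y)$. We write $F^\sigma=F\circ\sigma$.
Put $\delta=\ell(x)-\ell(y)$ and
\begin{gather*}
c_i=\frac1{x_i}+\frac1{\yb_i}\quad(1\le i\le n-2),\qquad
c_{n-1}=\frac1{x_{n-1}}+\frac1{\yb_{n-1}y_n},\\
c_0=c_1^{\sigma_1},\qquad c_n=c_{n-1}^{\sigma_n},\qquad
p_i=\prod_{j=1}^i\frac{y_j}{x_j},\qquad
\pb_i=\prod_{j=1}^i\frac{\xb_j}{\yb_j},\qquad
\Pi=\prod_{j=1}^{n-1}\xb_jy_j,\\
A=\frac{y_1}{\yb_1}+\sum_{m=2}^{n-1}p_{m-1}\Bigl(1+\frac{y_m}{\yb_m}\Bigr),
\qquad
\Ab=\frac{\xb_1}{x_1}+\sum_{m=2}^{n-1}\pb_{m-1}\Bigl(1+\frac{\xb_m}{x_m}\Bigr).
\end{gather*}
Following \cite[Section 2]{KOTY2}, define
\begin{align}
&V_0=\ell(x)A+\ell(y)\Ab+(1+x_ny_n)\Pi,\label{eq:V0}\\
&V_i/\yb_i-V_{i-1}/\xb_i=\delta c_i\qquad(1\le i\le n-1),\label{eq:V}\\
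&c_iU_i=V_{i-1}^{\sigma_*}V_i/y_i+V_{i-1}V_i^{\sigma_*}/\xb_i
\qquad(2\le i\le n-2),\label{eq:U}
\end{align}
together with $U_1=V_0V_0^{\sigma_1}$ and
$U_{n-1}=V_{n-1}V_{n-1}^{\sigma_*}$. For \eqref{eq:U} to define $U_i$ one
needs
\begin{equation}\label{eq:gen}
c_i\ne0\qquad(2\le i\le n-2).
\end{equation}
The tropical $R$ is the rational map $(x,y)\mapsto(x',y')$ with
\begin{equation}\label{eq:R}
\begin{aligned}
x'_1&=y_1\frac{V_0^{\sigma_1}}{V_1},&
\xb'_1&=\yb_1\frac{V_0}{V_1},&
y'_1&=x_1\frac{V_0}{V_1^{\sigma_*}},&
\yb'_1&=\xb_1\frac{V_0^{\sigma_1}}{V_1^{\sigma_*}},\\
x'_i&=y_i\frac{V_{i-1}U_i}{V_iU_{i-1}},&
\xb'_i&=\yb_i\frac{V_{i-1}}{V_i},&
y'_i&=x_i\frac{V_{i-1}^{\sigma_*}}{V_i^{\sigma_*}},&
\yb'_i&=\xb_i\frac{V_{i-1}^{\sigma_*}U_i}{V_i^{\sigma_*}U_{i-1}},\\
x'_n&=y_n\frac{V_{n-1}}{V_{n-1}^{\sigma_n}},&&&
y'_n&=x_n\frac{V_{n-1}^{\sigma_n}}{V_{n-1}},
\end{aligned}
\end{equation}
where $2\le i\le n-1$. We call $(x,y)$ {\em regular} if these formulas
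define a point of $\B\times\B$, that is, if \eqref{eq:gen} holds and no
factor in \eqref{eq:R} vanishes. It is clear from the definitions that
\begin{equation}\label{eq:star}
V_0^{\sigma_*}=V_0,\qquad \delta^{\sigma_*}=-\delta,\qquad
c_i^{\sigma_*}=c_i\quad(1\le i\le n-2),\qquad c_{n-1}^{\sigma_*}=c_n.
\end{equation}

\section{Bilinear equations and gauge fixing}\label{sec:BLE}

Take $\la,\ka\in\B$ with $\ell(\la)\ne\ell(\ka)$, and nonzero constants
$\alpha,\beta$. The tau functions form nine arrays
\[
\begin{matrix}\tau^2&N&\tau^1\\ W&\tau^0&E\\ \tau^3&S&\tau^4\end{matrix}
\]
where the $\tau^J$ are indexed by $0,\ldots,n$ and $N,W,S,E$ by
$1,\ldots,n-2$. We call $\tau^1,\tau^2,\tau^3,N,W$ the {\em input}, and
always assume its entries to be nonzero. The other four arrays are the
{\em output}. Let $\sigma_1$ and $\sigma_n$ act on $\la,\ka$ as above,
and on every $\tau^J$ by $\tau^J_0\leftrightarrow\tau^J_1$ and
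$\tau^J_{n-1}\leftrightarrow\tau^J_n$ respectively. They fix $N,W,S,E$.

The bilinear equations of \cite[Section 3]{KOTY2} are the following,
with $2\le i\le n-2$,
\begin{align*}
&\bl{1,1}&\ka_1N_1\tau^4_0-\la_1E_1\tau^2_0&=\alpha\tau^0_1\tau^1_1,\\
&\bl{2,1}&\kab_1N_1\tau^3_0+\la_1W_1\tau^1_0&=\beta\tau^0_1\tau^2_1,\\
&\bl{3,1}&\kab_1S_1\tau^2_0-\lab_1W_1\tau^4_0&=\alpha\tau^0_1\tau^3_1,\\
&\bl{4,1}&\ka_1S_1\tau^1_0+\lab_1E_1\tau^3_0&=\beta\tau^0_1\tau^4_1,\\[1ex]
&\bl{1,i}&\ka_iE_{i-1}N_i-\la_iN_{i-1}E_i&=\alpha\tau^0_i\tau^1_i,\\
&\bl{2,i}&\kab_iW_{i-1}N_i+\la_iN_{i-1}W_i&=\beta\tau^0_i\tau^2_i,\\
&\bl{3,i}&\kab_iW_{i-1}S_i-\lab_iS_{i-1}W_i&=\alpha\tau^0_i\tau^3_i,\\
&\bl{4,i}&\ka_iE_{i-1}S_i+\lab_iS_{i-1}E_i&=\beta\tau^0_i\tau^4_i,\\[1ex]
&\bl{1,n-1}&\ka_{n-1}\ka_nE_{n-2}\tau^2_n-\la_{n-1}\la_nN_{n-2}\tau^4_n
&=\alpha\tau^0_{n-1}\tau^1_n,\\
&\bl{2,n-1}&\kab_{n-1}\ka_nW_{n-2}\tau^1_{n-1}+\la_{n-1}N_{n-2}\tau^3_{n-1}
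&=\beta\tau^0_{n-1}\tau^2_{n-1},\\
&\bl{3,n-1}&\kab_{n-1}W_{n-2}\tau^4_n-\lab_{n-1}S_{n-2}\tau^2_n
&=\alpha\tau^0_{n-1}\tau^3_n,\\
&\bl{4,n-1}&\ka_{n-1}E_{n-2}\tau^3_{n-1}+\lab_{n-1}\la_nS_{n-2}\tau^1_{n-1}
&=\beta\tau^0_{n-1}\tau^4_{n-1},
\end{align*}
together with $\bl{J,0}=\sigma_1\bl{J,1}$ and
$\bl{J,n}=\sigma_n\bl{J,n-1}$ for $1\le J\le4$.
The system is invariant under $\sigma_1$ and $\sigma_n$ by construction.

For $\tau=(\tau_0,\ldots,\tau_n)$ put
$\taut=(\taut_1,\ldots,\taut_{n-2})=(\tau_0\tau_1,\tau_2,\ldots,\tau_{n-2})$.
Given $\mu\in\B$ and arrays $\tau$, $\tau'$, $C=(C_1,\ldots,C_{n-2})$
with nonzero entries, define the bracket $z=[\mu;\tau,C,\tau']\in\B$ by
\begin{equation}\label{eq:br}
\begin{aligned}
\mu_1z_1&=\frac{\tau_0\tau'_1}{C_1},&
\mub_1\zb_1&=\frac{\tau_1\tau'_0}{C_1},\\
\mu_iz_i&=\frac{C_{i-1}\tau'_i}{C_i\taut'_{i-1}},&
\mub_i\zb_i&=\frac{C_{i-1}\tau_i}{C_i\taut_{i-1}}\qquad(2\le i\le n-2),\\
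\mu_{n-1}z_{n-1}&=\frac{C_{n-2}\tau'_{n-1}}{\tau_{n-1}\taut'_{n-2}},&
\mub_{n-1}\zb_{n-1}&=\frac{C_{n-2}\tau_n}{\tau'_n\taut_{n-2}},\qquad
\mu_nz_n=\frac{\tau_{n-1}\tau'_n}{\tau_n\tau'_{n-1}}.
\end{aligned}
\end{equation}
By inspection, the bracket is multiplicative in $(\mu,\tau,C,\tau')$,
commutes with $\sigma_1$ and $\sigma_n$, and satisfies
$[1;\tau,\taut,\tau]=1$. Its level is $\ell(\mu)^{-1}$, because for $\mu=1$
the products $z_1\cdots z_n$ and $(\zb_1\cdots\zb_{n-1})^{-1}$ both
telescope to $\tau_0\tau'_n/(\tau'_0\tau_n)$.
The parameterization of \cite[Section 4]{KOTY2} is
\begin{equation}\label{eq:par}
\begin{aligned}
x&=[\la;\tau^3,W,\tau^2],&\qquad y&=[\ka;\tau^2,N,\tau^1],\\
x'&=[\ka;\tau^3,S,\tau^4],& y'&=[\la;\tau^4,E,\tau^1].
\end{aligned}
\end{equation}
From now on $x,y,x',y'$ denote these brackets. In particular
$\delta=\ell(\la)^{-1}-\ell(\ka)^{-1}\ne0$.

We now rescale the output. Let $\gamma=\beta\delta/\alpha$, let
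$g=(\gamma,\gamma,\gamma^2,\ldots,\gamma^2,\gamma,\gamma)$ have $n+1$
entries, and put
\[
\rho_0=\tau^1_1\tau^3_1,\quad \rho_1=\tau^1_0\tau^3_0,\quad
\rho_i=\frac{N_{i-1}W_{i-1}}{\taut^2_{i-1}}\ \ (2\le i\le n-1),\quad
\rho_n=\rho_{n-1}.
\]
The new unknowns are
\begin{equation}\label{eq:new}
t=\beta\,\frac{\tau^0}{\rho},\qquad
u=g\,\frac{\tau^2\tau^4}{\tau^1\tau^3},\qquad
s=\gamma\,\frac{S\taut^2}{N\taut^3},\qquad
e=\gamma\,\frac{E\taut^2}{W\taut^1}.
\end{equation}

\begin{lemma}[Gauge fixing]\label{lem:gauge}
The substitution
\[
(\la,\ka,\alpha,\beta)\to(x^{-1},y^{-1},\delta,1),\qquad
\text{input}\to1,\qquad (\tau^0,\tau^4,S,E)\to(t,u,s,e)
\]
turns each $\bl{J,i}$ into an equivalent equation. It preserves the four
brackets \eqref{eq:par} whenever they are defined.
\end{lemma}

\begin{proof}
First keep $\alpha,\beta$ unchanged and omit the constant factors
$\beta,g,\gamma$ from \eqref{eq:new}. Suppose for the moment that
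$\tau^4,S,E$ have nonzero entries. Obviously $x$ and $y$ are preserved.
By multiplicativity and $[1;\tau,\taut,\tau]=1$,
\[
\frac{x'}{y}=\Bigl[1;\frac{\tau^3}{\tau^2},\frac SN,\frac{\tau^4}{\tau^1}\Bigr]
=[1;1,s,u],\qquad
\frac{y'}{x}=\Bigl[1;\frac{\tau^4}{\tau^3},\frac EW,\frac{\tau^1}{\tau^2}\Bigr]
=[1;u,e,1],
\]
so $x'$ and $y'$ are preserved too.

Let $1\le i\le n-1$. Each corner $\tau^J$ occurs in two of the brackets
\eqref{eq:par}. Use these two to eliminate $\la$ and $\ka$ from
$\bl{J,i}$ by \eqref{eq:br}. The entry of $\tau^J$ on the right hand side
cancels, and for $J=1,2,3,4$ one gets
\begin{equation}\label{eq:inv}
\begin{aligned}
\Bigl(\frac1{y_i}-\frac1{y'_i}\Bigr)Q^1&=\alpha\tau^0_i,&\qquad
\Bigl(\frac1{x_i}+\frac1{\yb_i}\Bigr)Q^2&=\beta\tau^0_i,\\
\Bigl(\frac1{\xb'_i}-\frac1{\xb_i}\Bigr)Q^3&=\alpha\tau^0_i,&
\Bigl(\frac1{x'_i}+\frac1{\yb'_i}\Bigr)Q^4&=\beta\tau^0_i.
\end{aligned}
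\end{equation}
Here $y,y'$ are to be replaced by $\sigma_n(y),\sigma_n(y')$ if $i=n-1$,
and $(Q^1,Q^2,Q^3,Q^4)$ is
\begin{align*}
(\tau^2\tau^4,\ \tau^1\tau^3,\ \tau^2\tau^4,\ \tau^1\tau^3)_0
&=\rho_1\,(u,1,u,1)_0&&(i=1),\\
\Bigl(\frac{NE}{\taut^1},\frac{NW}{\taut^2},
\frac{SW}{\taut^3},\frac{SE}{\taut^4}\Bigr)_{i-1}
&=\rho_i\,\Bigl(e,1,s,\frac{se}{\tilde u}\Bigr)_{i-1}&&(i\ge2),
\end{align*}
the outer subscript being applied to each array. After division by
$\rho_i$, the equations \eqref{eq:inv} involve only
$x,y,x',y',t,u,s,e$, and the substitution changes none of these.
Hence it multiplies the difference of the two sides of $\bl{J,i}$ by a
Laurent monomial in the input. This identity is polynomial in the output,
so it also holds when some output entries vanish. The cases $i=0,n$
follow by applying $\sigma_1,\sigma_n$, which commute with the
substitution.

It remains to restore the constants. Multiplying $S,E,\alpha$ by $\gamma$
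and $\tau^4$ by $g$ multiplies $\bl{1,i},\ldots,\bl{4,i}$ by
$\gamma,1,\gamma,g_i$, and leaves \eqref{eq:par} unchanged.
The right hand sides now contain $\gamma\alpha\tau^0_i=\delta\cdot\beta\tau^0_i$
and $\beta\tau^0_i$. Absorbing $\beta$ into $\tau^0$ leaves the
coefficients $\delta$ and $1$.
\end{proof}

\section{Bilinearization of tropical $R$}\label{sec:main}

Denote by $\{J,i\}$ the equation $\bl{J,i}$ after the substitution of
Lemma \ref{lem:gauge}. The equations $\{2,i\}$ say that $t_i=c_i$ for
$0\le i\le n$, and we insert this in the others. With the conventions
$s_0=e_0=u_0$ and $s_{n-1}=u_n$, they read
\begin{align*}
&\{1,0\}&u_1/\yb_1-e_1/\xb_1&=\delta c_0,\\
&\{1,i\}&e_{i-1}/y_i-e_i/x_i&=\delta c_i\quad(1\le i\le n-2),\\
&\{1,n-1\}&e_{n-2}/(y_{n-1}y_n)-u_n/(x_{n-1}x_n)&=\delta c_{n-1},\\
&\{1,n\}&e_{n-2}/y_{n-1}-u_{n-1}/x_{n-1}&=\delta c_n,\\[1ex]
&\{3,0\}&s_1/y_1-u_1/x_1&=\delta c_0,\\
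&\{3,i\}&s_i/\yb_i-s_{i-1}/\xb_i&=\delta c_i\quad(1\le i\le n-1),\\
&\{3,n\}&u_{n-1}/(\yb_{n-1}y_n)-s_{n-2}/(\xb_{n-1}x_n)&=\delta c_n,\\[1ex]
&\{4,1\}&s_1/y_1+e_1/\xb_1&=c_1u_1,\\
&\{4,i\}&e_{i-1}s_i/y_i+s_{i-1}e_i/\xb_i&=c_iu_i\quad(2\le i\le n-2),\\
&\{4,n-1\}&e_{n-2}/y_{n-1}+s_{n-2}/(\xb_{n-1}x_n)&=c_{n-1}u_{n-1},
\end{align*}
and $\{4,0\}=\sigma_1\{4,1\}$, $\{4,n\}=\sigma_n\{4,n-1\}$.
One recognizes \eqref{eq:V} in $\{3,i\}$ and \eqref{eq:U} in $\{4,i\}$.

\begin{proposition}\label{pr:solve}
If $\delta\ne0$ and \eqref{eq:gen} holds, the system $\{J,i\}$ has exactly
one solution. It is given by $t=c$ and
\[
s_i=V_i,\qquad e_i=V_i^{\sigma_*},\qquad
u=(V_0,\,V_0^{\sigma_1},\,U_2,\ldots,U_{n-2},\,V_{n-1}^{\sigma_*},\,V_{n-1}).
\]
Moreover $u_{n-1}=V_{n-1}^{\sigma_n}$.
\end{proposition}

\begin{proof}
We have $\{4,1\}=\{3,0\}-\{1,0\}$ and $\{4,n-1\}=\{1,n\}-\{3,n\}$, so these
two equations and their images $\{4,0\}$, $\{4,n\}$ may be dropped.
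So may $\{3,0\}$ and $\{3,n\}$, because
\[
\frac{\{3,0\}}{\yb_1}+\frac{\{1,0\}}{x_1}
=\frac{\{3,1\}}{y_1}+\frac{\{1,1\}}{\xb_1},\qquad
\frac{\{3,n\}}{x_{n-1}}+\frac{\{1,n\}}{\yb_{n-1}y_n}
=\frac{\{3,n-1\}}{x_{n-1}x_n}+\frac{\{1,n-1\}}{\yb_{n-1}}.
\]
Indeed $u$ cancels in each of the four combinations, the terms in $s,e$
agree, and the constant terms are $\delta c_0c_1$ in the first identity
and $\delta c_{n-1}c_n$ in the second.

Next we go around the cycle. For $1\le i\le n-1$, multiply $\{1,i\}$ by
$y_ip_{i-1}$, with an extra factor $y_n$ when $i=n-1$, and multiply
$\{3,i\}$ by $\xb_i\pb_{i-1}$. Summing over $i$, the left hand sides
telescope, and we obtain
\[
u_0-p_nu_n=\delta(A+x_np_n),\qquad
\pb_{n-1}u_n-u_0=\delta(\Ab+\pb_{n-1}/y_n).
\]
Add these with the weights $\ell(x)$ and $\ell(y)$. Since
$\ell(x)p_n=\ell(y)\pb_{n-1}=y_n\Pi$, the result is $\delta u_0=\delta V_0$.
The equation $\{1,n-1\}$ entered with a nonzero coefficient, so it may be
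replaced by $u_0=V_0$.

What is left is triangular. Starting from $s_0=V_0$, the equations
$\{3,1\},\ldots,\{3,n-1\}$ are the recursion \eqref{eq:V}. They say
$s_i=V_i$ and $u_n=V_{n-1}$. By \eqref{eq:star}, the equations
$\{1,1\},\ldots,\{1,n-2\},\{1,n\}$ are the $\sigma_*$ image of that
recursion. They say $e_i=V_i^{\sigma_*}$ and $u_{n-1}=V_{n-1}^{\sigma_*}$.
For $2\le i\le n-2$ the equation $\{4,i\}$ is then \eqref{eq:U} and says
$u_i=U_i$. Finally $\{1,0\}$ determines $u_1$. This proves existence and
uniqueness.

For $a=1,n$, the involution $\sigma_a$ takes the solution for $(x,y)$ to
the solution for $\sigma_a(x,y)$. Hence $u_0=V_0$ implies
$u_1=V_0^{\sigma_1}$, and $u_n=V_{n-1}$ implies $u_{n-1}=V_{n-1}^{\sigma_n}$.
\end{proof}

We arrive at the main theorem. Part (ii) is Theorem 4.4 of \cite{KOTY2}.
Parts (i) and (iii), which make it an equivalence, correspond to
Propositions 3.5 and 4.1 there.

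\begin{theorem}[Bilinearization]\label{th:main}
Let $\la,\ka\in\B$ have distinct levels, and let $\alpha\beta\ne0$.
\begin{enumerate}
\item[(i)] For every input such that $(x,y)$ satisfies \eqref{eq:gen}, the
equations $\bl{J,i}$ $(1\le J\le4,\ 0\le i\le n)$ have exactly one solution
for the output.
\item[(ii)] For this solution, $\tau^4,S,E$ have nonzero entries if and
only if $(x,y)$ is regular. In that case the brackets \eqref{eq:par}
satisfy $R(x,y)=(x',y')$.
\item[(iii)] Every $(x,y)\in\B\times\B$ with $\ell(x)=\ell(\la)^{-1}$ and
$\ell(y)=\ell(\ka)^{-1}$ comes from an input, in which $\tau^2$ may be
prescribed.
\end{enumerate}
\end{theorem}

\begin{proof}
The change of unknowns \eqref{eq:new} multiplies each output entry by a
nonzero number. So Lemma \ref{lem:gauge} and Proposition \ref{pr:solve}
give (i) and the first assertion of (ii). They also give
\[
x'=[y^{-1};1,s,u],\qquad y'=[x^{-1};u,e,1],
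\]
with $s_i=V_i$, $e_i=V_i^{\sigma_*}$ and $\tilde u_i=U_i$. Written out by
\eqref{eq:br}, these are the formulas \eqref{eq:R}. For the entries
$x'_{n-1}$ and $\yb'_{n-1}$, note that $u_{n-1}=U_{n-1}/V_{n-1}$ and
$u_n=U_{n-1}/V_{n-1}^{\sigma_*}$.

For (iii), fix $\tau^2$ and any nonzero $N_1,W_1$, and solve \eqref{eq:br}
successively. The entries $\yb_2,\ldots,\yb_{n-1}$ determine
$N_2,\ldots,N_{n-2},\tau^1_n$, and then $\yb_1,y_1,\ldots,y_{n-1}$
determine $\tau^1_0,\ldots,\tau^1_{n-1}$. Likewise $x_2,\ldots,x_{n-1}$
determine $W_2,\ldots,W_{n-2},\tau^3_{n-1}$, and then
$x_1,\xb_1,\ldots,\xb_{n-1}$ determine
$\tau^3_0,\ldots,\tau^3_{n-2},\tau^3_n$. The remaining entries $x_n,y_n$
are correct because the levels are.
\end{proof}

\begin{remark}
Condition \eqref{eq:gen} is implicit in \cite{KOTY2}, where the definition
of $U_i$ divides by $c_i$, and it cannot be omitted. If $c_i=0$ for some
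$2\le i\le n-2$, then $\tau^0_i=0$ and $\tau^4_i$ disappears from the
system, although $x'$ depends on it. Note also that the tau function
expressions for $V_i$, $V_i^{\sigma_*}$ and $U_i$ in
\cite[Lemma 4.3]{KOTY2} are recovered by comparing \eqref{eq:new} with
Proposition \ref{pr:solve}.
\end{remark}

\section{Reduction to $A^{(2)}_{2n-1}$ and $C^{(1)}_n$}\label{sec:red}

We shift the ranks so as to keep the notation above. In
\cite[Section 6]{KOTY2} the tropical $R$ for $A^{(2)}_{2n-3}$ is defined by
restricting $R$ to the pairs fixed by $\sigma_n$, that is, to $x_n=y_n=1$.
The one for $C^{(1)}_{n-2}$ is the restriction to the pairs fixed by both
$\sigma_1$ and $\sigma_n$. In each case the bilinear equations are obtained
by requiring $\la,\ka$ and all the $\tau^J$ to be fixed by the same
involutions.

\begin{corollary}
Theorem \ref{th:main} holds for $A^{(2)}_{2n-3}$ and $C^{(1)}_{n-2}$.
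\end{corollary}

\begin{proof}
Let $a=1$ or $n$. If $\sigma_a$ fixes $\la,\ka$ and the input, then it
fixes the output by uniqueness, and hence fixes $x,y,x',y'$. This gives
(i) and (ii). For (iii), choose $\tau^2$ fixed by the relevant
involutions. When $\sigma_a$ fixes $\mu$ and $z$, \eqref{eq:br} gives
$\tau_0/\tau_1=\tau'_0/\tau'_1$ if $a=1$, and
$\tau_{n-1}/\tau_n=\tau'_{n-1}/\tau'_n$ if $a=n$. So $\tau^1$ and $\tau^3$
are fixed as well.
\end{proof}

\end{document}
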